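\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\Prob{\mathbb{P}}\def\Ball{\mathbb{B}}
\def\dssnr{\delta_{\mathrm{S}}}
\def\calX{\mathcal{X}}\def\calT{\mathcal{T}}\def\calZ{\mathcal{Z}}
\def\calF{\mathcal{F}}\def\calN{\mathcal{N}}\def\calI{\mathcal{I}}
\def\bA{\bm{A}}\def\bB{\bm{B}}\def\bH{\bm{H}}\def\bI{\bm{I}}\def\bJ{\bm{J}}
\def\bM{\bm{M}}\def\bP{\bm{P}}\def\bQ{\bm{Q}}\def\bS{\bm{S}}\def\bU{\bm{U}}
\def\bW{\bm{W}}\def\bSigma{\bm{\Sigma}}
\def\be{\bm{e}}\def\bg{\bm{g}}\def\bu{\bm{u}}\def\bv{\bm{v}}\def\bw{\bm{w}}
\def\bx{\bm{x}}\def\by{\bm{y}}\def\bz{\bm{z}}\def\bxi{\bm{\xi}}
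\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Polynomial-Time Robust Subspace Recovery at Any\\ Inverse-Polynomial Signal-to-Noise Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider robust subspace recovery when almost all data points are outliers. For subspaces whose codimension is at least a fixed fraction of the ambient dimension $D$, we give polynomial-time algorithms that need no initialization and succeed at every inverse-polynomial inlier fraction, far below the threshold of Tyler's M-estimator. Only one of the two populations has to be random. If the inliers are Gaussian with arbitrary covariance, or have bounded second moments and bounded Fisher information, we recover the subspace exactly among adversarial outliers in general position. If instead the directions of the outliers have a density that is at most exponential in $D$, the inliers may be adversarial and noisy. In that case the running time is a fixed polynomial in $D$ and the inverse inlier fraction, and the admissible noise level depends on neither. Both results follow from a theorem on denoisers trained by boosting, which holds for every bounded dataset.
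\end{abstract}

\section{Introduction}

In robust subspace recovery (RSR), we are given $N$ points in $\R^D$. Of these, $n_1$ inliers lie on or near an unknown $d$-dimensional linear subspace $L_*$, and the other $n_0$ are outliers. The task is to find $L_*$. Its difficulty is commonly measured by the dimension-scaled signal-to-noise ratio~\cite{Yu2024},
\[
\dssnr:=\frac{n_1/d}{n_0/(D-d)} .
\]
Above $\dssnr=1$ the problem is well understood. Below it the problem is hard in the worst case, and the main question is which additional assumptions make it tractable, and down to what value of $\dssnr$. We show that if $d\le(1-\lambda)D$ for a fixed $\lambda>0$, then a smoothness assumption on either the inliers or the outliers gives recovery in polynomial time for $\dssnr\ge D^{-C}$, where $C$ is any constant.

\subsection{Previous Relevant Theories}

Let $\alpha$ be a lower bound on the inlier fraction $n_1/N$. The case $d=D/2$ is a useful benchmark. There $\dssnr=1$ means that half of the points are inliers.

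Hardt and Moitra~\cite{HM13} solved RSR for data in general position when $\dssnr>1$, and proved Small Set Expansion hardness for $\dssnr<1$. Tyler's M-estimator (TME)~\cite{Tyler87} attains the same threshold~\cite{Zhang16,LZ26}. Our starting point is the analysis by Lerman and Zhang~\cite{LZ24} of the subspace-constrained Tyler's estimator (STE)~\cite{Yu2024}. They prove that STE converges to $L_*$ even when $\dssnr<1$, provided that it starts close enough. Under the generalized haystack model~\cite{MZL19}, they certify TME as an initializer when $\dssnr$ is sufficiently close to one. Their initializer for smaller $\dssnr$ uses sum-of-squares relaxations whose degree grows with $1/\alpha$. Among their open questions are cheaper initialization under weaker assumptions, and the selection of the correct candidate from a list.

Very small inlier fractions can be handled when the outliers are isotropic Gaussians~\cite{MZL19} or when $d$ is constant~\cite{JV26}. Bhaskara, Chen, Perreault and Vijayaraghavan~\cite{BCPV19} treat a smoothed model in which arbitrary inliers and outliers are both randomly perturbed. By passing to $\ell$-th tensor powers, they recover $L_*$ in time $D^{O(\ell)}$ when $\alpha\gtrsim(d/D)^\ell$. For $d=D/2$ this requires $\ell\approx\log_2(1/\alpha)$, so the lifted space has quasi-polynomial dimension when $\alpha$ is inverse-polynomial. Their noise tolerance is inverse-polynomial, with a degree that depends on $\ell$.

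List-decodable algorithms allow arbitrary outliers and assume Gaussian inliers or certifiable moment conditions~\cite{RY20,BK21,IK22}. They reach high accuracy in time $D^{\poly(1/\alpha)}$. In fixed polynomial time, the known Frobenius error is $O(1/\alpha)$ or a larger power of $1/\alpha$~\cite{BK21,DKLPP23}, which says nothing about $L_*$ once $\alpha\le D^{-1/2}$. For hyperplanes, the statistical query lower bound for list-decodable regression~\cite{DKPPS21} indicates that time $D^{\poly(1/\alpha)}$ is unavoidable, so a condition on the codimension is to be expected. Finally, Gao et al.~\cite{GSSV25} give a bicriteria approximation for worst-case data with a small fraction of outliers.

\subsection{Contributions}

Our first recovery result allows adversarial outliers (Theorem~\ref{thm:out}). For every inverse-polynomial $\alpha$, we compute in polynomial time a list of subspaces of dimension slightly larger than $d$, one of which contains $L_*$. If the outliers are in general position, we identify $L_*$ itself. The inliers may be Gaussian with any covariance, or may follow a smooth distribution with only two finite moments. In particular, for $d\le(1-\lambda)D$ the generalized haystack model is solvable in polynomial time at every inverse-polynomial $\dssnr$, whatever the two covariances are (Corollary~\ref{cor:haystack}).

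Our second recovery result allows adversarial, noisy inliers and assumes only a density bound on the outliers (Theorem~\ref{thm:in}). It needs $\poly(D,1/\alpha)$ samples and time. In the smoothed model of~\cite{BCPV19} with perturbations of length at least $3D^{-\lambda/12}$, this replaces $D^{O(\log(1/\alpha))}$ by a fixed polynomial. Smaller perturbations are covered by~\cite{BCPV19} but not by our theorem.

Both results rest on Theorem~\ref{thm:denoise}. We add Gaussian noise to an arbitrary dataset and train a function to predict that noise. The theorem shows that the predictor captures the noise orthogonal to every subspace that holds an inverse-polynomial fraction of the data, although the training never searches for a subspace.

Several ingredients come from earlier work. The training loop is the boosting procedure for multicalibration~\cite{HKRR18}, with polynomial tests as in~\cite{GKSZ22}. It is known for diffusion models that an accurate denoiser reveals the normal space and the local dimension of the data~\cite{SBDS22,Yeats25}; our denoisers need not be close to the optimal one. The relation between denoising error and entropy is classical~\cite{CT06,GSV05}, and we control selection bias by mutual information as in~\cite{RZ16}. Branching over filters goes back to~\cite{DKS18}, and repeated radial isotropic normalization is used for learning halfspaces in~\cite{DTK23}.

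\subsection{Inlier--Outlier Models and Notation}

The dataset $\calX=\calX_{\mathrm{in}}\cup\calX_{\mathrm{out}}$ consists of nonzero points, counted with multiplicity, and the algorithms know $\alpha\le n_1/N$. The inliers have noise level $\epsilon$ if $\dist(\bx,L_*)\le\epsilon\|\bx\|$ for all $\bx\in\calX_{\mathrm{in}}$. We call a population \emph{arbitrary} if it may be chosen after seeing $L_*$ and the other population. Running times count real arithmetic operations. We allow Gaussian sampling and exact singular value decompositions at polynomial cost.

\subsection{Additional Notation}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $\sigma_i$ for the $i$-th largest singular value, and $\bP_L$ for the orthogonal projector onto $L$. The ball of radius $\sqrt m$ about the origin of $\R^m$ is $\Ball_m$. The vector $\bg$ is always standard Gaussian and independent of the data. Differential entropy is $h(\cdot)$, mutual information is $I(\cdot\,;\cdot)$, and logarithms are natural. In the proofs, inequalities between powers of the dimension are asserted for sufficiently large dimension. We have not optimized any exponent.

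\subsection{Structure of the Rest of the Paper}

Section~\ref{sec:alg} describes our two subroutines. Section~\ref{sec:theory} states and discusses the results, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:conclusion} lists open problems. Appendix~\ref{app:examples} verifies the examples.

\section{Brief Review of TME and the Denoising Algorithm}
\label{sec:alg}

\textbf{TME as a normalization:} Let $\calT$ be a dataset in an $m$-dimensional space $V$. A positive definite $\bSigma$ solves the TME equation exactly when, for $\bB=\bSigma^{-1/2}$, the unit vectors $\bu(\bx)=\bB\bx/\|\bB\bx\|$ have second-moment matrix $\bI/m$. We only need an approximate solution. An invertible map $\bB$ \emph{normalizes} $\calT$ in $V$ if
\begin{equation}\label{eq:tme}
\frac{1}{2m}\bI\preceq\frac1{|\calT|}\sum_{\bx\in\calT}\bu(\bx)\bu(\bx)^\top\preceq\frac{3}{2m}\bI .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{DTK23}}]\label{thm:dtk}
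There is a randomized algorithm that uses $\poly(|\calT|,m)$ operations and, with high probability, returns either a map that normalizes $\calT$ in $V$ or a proper subspace $W\subset V$ with $|\calT\cap W|>|\calT|\dim(W)/m$.
\end{theorem}

Either output can be checked, so repetition makes the failure probability negligible, and we ignore it. For $\calT\subset\R^D$, recursing into $W$ yields a subspace $V_1$ such that $\calT_1=\calT\cap V_1$ is normalized in $V_1$ and $|\calT_1|\ge|\calT|/D$. Repeating on the remaining points gives the \emph{TME decomposition}
\begin{equation}\label{eq:decomp}
\calT=\calT_1\cup\dots\cup\calT_s,\qquad
\calT_j=\big(\calT\setminus(\calT_1\cup\dots\cup\calT_{j-1})\big)\cap V_j,\qquad s\le1+D\log|\calT|,
\end{equation}
together with a map that normalizes each $\calT_j$ in $V_j$.

\textbf{Denoisers and tests:} A \emph{denoiser} is a measurable map $f:\R^m\to\R^m$ with $\|f\|\le2\sqrt m$ everywhere. We regard $f(\bz+\tau\bg)$ as a prediction of $\bg$. The denoising algorithm receives points $\bz_1,\dots,\bz_n\in\Ball_m$ and parameters $\tau,\eta,\delta\in(0,1]$. It sets
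\[
q=\Big\lceil\frac{10\log(1/\delta)}{\log m}\Big\rceil,\qquad
\zeta=(10m^3)^{-2q},\qquad
M=\Big\lceil\frac8\eta\log\frac2\delta\Big\rceil .
\]
For training it uses the bounded noise $\bg'$, distributed as $\bg$ conditioned on $\|\bg\|\le2\sqrt m$. A \emph{test} consists of a signed standard basis vector $\be$ and a monomial $\varphi$ of degree at most $4q$ in $2m$ variables. It assigns to a denoiser $f$ the vector field
\[
\Phi_f(\by)=\varphi\Big(\frac{\by}{3\sqrt m},\frac{f(\by)}{3\sqrt m}\Big)\,\be .
\]

\textbf{Boosting:} Given a nonempty set $\calZ$ of input points, let $\by=\bz+\tau\bg'$ with $\bz$ uniform on $\calZ$. Start from $f=0$. Estimate $\E\ip{\bg'-f(\by)}{\Phi_f(\by)}$ within $\zeta/4$ for every test. If some estimate is at least $3\zeta/4$, replace $f$ by the pointwise projection of $f+\frac\zeta2\Phi_f$ onto the ball of radius $2\sqrt m$, and repeat. Otherwise return $f$. At most $16m/\zeta^2$ updates are allowed.

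\textbf{Peeling:} Let $\calZ_1$ be the whole input. For $r=1,\dots,M$, obtain $f_r$ by boosting on $\calZ_r$, or take $f_r=0$ if $\calZ_r$ is empty. For each $\bz\in\calZ_r$, estimate
\[
a_r(\bz)=\E\ip{\bg'-f_r(\bz+\tau\bg')}{f_r(\bz+\tau\bg')}
\]
within $\eta m/8$, and \emph{assign} $f_r$ to $\bz$ if the estimate is at least $-3\eta m/8$. The unassigned points form $\calZ_{r+1}$. Points still unassigned at the end receive $f_1$.

All estimates are Monte Carlo averages of bounded variables. We take enough samples that all of them are accurate with probability at least $1-\delta$, and in that event we say that the algorithm \emph{succeeds}.

\section{Statement and Discussion of the Recovery Theory}
\label{sec:theory}

\subsection{A Key Property of the Denoisers}

\begin{theorem}\label{thm:denoise}
There are absolute constants $m_*$ and $C_1$ with the following property. Let $m\ge m_*$, $\eta\tau\ge m^{-0.3}$ and $\exp(-m^{0.05})\le\delta\le1/m$, and let $\bz_1,\dots,\bz_n\in\Ball_m$ be any points. The denoising algorithm uses at most $n^2\delta^{-C_1}$ operations. Its denoisers can be evaluated in $\delta^{-C_1}$ operations and belong to a family $\calF$, depending only on $m$ and $\delta$, with $\log|\calF|\le\delta^{-C_1}$.

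If the algorithm succeeds, then for every $\bH\in\R^{m\times m}$ with $\|\bH\|\le1$, all but $\delta n$ of the input points $\bz$ satisfy
\begin{align}
\E\|f(\by)\|^2&\le\E\ip{f(\by)}{\bg}+\eta m,\label{eq:A}\\
\E\ip{f(\by)}{\bH\by}&\ge\tau(\tr\bH-\eta m).\label{eq:B}
\end{align}
Here $f$ is the denoiser assigned to $\bz$, $\by=\bz+\tau\bg$, and the expectations are over $\bg$.
\end{theorem}

\textbf{Intuition behind the theorem:} Take $\bH=\bP_{L^\perp}$ and $\bz\in L$. Then $\bH\by=\tau\bH\bg$, and \eqref{eq:B} says that $f$ is almost as correlated with the normal component $\bH\bg$ as that component is with itself. This holds on $L$ even if $L$ contains only a tiny fraction of the data.

The reason is that $\ip{\bg}{\bH\by}=\tau\tr\bH\pm O(\sqrt m)$ with light tails, for \emph{every} $\bz\in\Ball_m$. The tests include polynomials in the denoiser's own output, and this transfers the concentration to $\ip{f(\by)}{\bH\by}$. High moments are needed only of the noise, which we generate ourselves. This is why no moment certificate for the data appears.

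\subsection{Theory for Arbitrary Outliers}

\begin{definition}\label{def:regular}
Let $K\ge1$. A random vector $X\in\R^d$ with a density and finite entropy is \emph{$K$-regular} if, for all unit vectors $\bv$ and all $0<t\le1$,
\[
\E\ip{\bv}{X}^2\le K^2,\qquad
\Prob(|\ip{\bv}{X}|\le t)\le Kt,\qquad
h(X+t\bg)-h(X)\le Ktd .
\]
\end{definition}

\textbf{Examples of regular vectors:} It suffices that the second-moment matrix and the Fisher information matrix are both at most $K^2\bI$ (see Appendix~\ref{app:examples}). Thus a standard Gaussian is $1$-regular, and a multivariate Student vector with three degrees of freedom is $\sqrt3$-regular. If $X_0$ is any random vector with $\E X_0X_0^\top\preceq\bI$ and $\rho\le1$, then $X_0+\rho\bg$ is $(2/\rho)$-regular.

\textbf{Two inlier models:} The inliers are $\bU X_1,\dots,\bU X_{n_1}$, where $\bU\in\R^{D\times d}$ has image $L_*$ and the $X_i$ are i.i.d. We assume one of the following.
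\begin{enumerate}[leftmargin=3em]
\item[(G)] The $X_i$ are standard Gaussian and $\bU$ is otherwise unrestricted. We then set $K=1$.
\item[(R)] The $X_i$ are $K$-regular and $\bU$ has orthonormal columns.
\end{enumerate}

\begin{theorem}\label{thm:out}
Fix $0<\lambda<1$ and $C\ge1$. There are constants $D_*=D_*(\lambda,C)$ and $C'=O(C)$ such that the following holds. Let $D_0$ be an integer with
\[
D_*\le D_0\le D,\qquad d\le(1-\lambda)D_0,\qquad n_1/N\ge D_0^{-C},\qquad n_1\ge D^{C'} .
\]
Assume that the inliers follow model (G), or model (R) with $K\le D_0^{1/500}$, and that the outliers are arbitrary. Given $d,D_0,\lambda$ and $C$, a randomized algorithm uses $D^{O(C^2+C/\lambda)}N^{O(1)}$ operations and, with probability at least $0.9$:
\begin{enumerate}[(a)]
\item It outputs a list of subspaces of dimension less than $D_0$, one of which contains $L_*$.
\item If no subspace of dimension less than $D_0$ contains more than $n_1/(4d)$ outliers, it also outputs $L_*$ exactly.
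\end{enumerate}
\end{theorem}

\textbf{On the choice of $D_0$:} For $D_0=D$, the condition in (b) holds whenever every $D$ outliers are linearly independent. No quantitative separation is needed. The outliers may lie arbitrarily close to $L_*$ or to any number of competing subspaces. At the other extreme, $D_0=\lceil d/(1-\lambda)\rceil$ gives subspaces of dimension less than $d/(1-\lambda)$, with no assumption on the outliers.

If an approximate answer suffices, the list can be short and the degree of the polynomial can be fixed. The next bound is informative when $\min(d,D-d)\gg D^{0.92}$.

\begin{proposition}\label{prop:list}
There is an absolute constant $C_2$ such that the following holds for all sufficiently large $D$. Assume model (R) with $K\le D^{1/500}$, arbitrary outliers, $\alpha\ge\exp(-D^{0.04})$ and $n_1\ge(D/\alpha)^{C_2}$. In $N^2(D/\alpha)^{C_2}$ operations one can compute $\lceil10/\alpha\rceil$ subspaces of dimension $d$ such that, with probability at least $0.9$, the principal angles between one of them and $L_*$ satisfy $\sum_i\sin^2\theta_i\le4D^{0.92}$.
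\end{proposition}

\subsection{Theory for Arbitrary Noisy Inliers}

We say that the outliers are \emph{$K$-diffuse} if they are independent and each direction $\bx/\|\bx\|$ has density at most $K^D$ with respect to the uniform probability measure on the sphere. They need not be identically distributed.

\textbf{Examples of diffuse outliers:} Centered Gaussian or elliptical outliers whose shape matrix has condition number $\kappa_{\mathrm{out}}$ are $\sqrt{\kappa_{\mathrm{out}}}$-diffuse. Arbitrary points of the unit ball perturbed by $\calN(\bm0,\rho^2\bI/D)$, with $\rho\le1$, are $(3/\rho)$-diffuse (see Appendix~\ref{app:examples}). The class is closed under mixtures, and conditioning on any event of probability at least $2^{-D}$ at most doubles $K$.

\begin{theorem}\label{thm:in}
There is an absolute constant $C_3$ such that the following holds for $0<\lambda<1$ and $D\ge D_*(\lambda)$. Let $d\le(1-\lambda)D$, let $\alpha,\beta\in[\exp(-D^{0.04}),1]$, and let $N\ge(D/(\alpha\beta))^{C_3}$. Assume that the outliers are $K$-diffuse and that the inliers are arbitrary with noise level $\epsilon$, where
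\[
1\le K\le D^{\lambda/12}\qquad\text{and}\qquad\epsilon\le\frac{\lambda}{48}(30K)^{-3/\lambda}.
\]
Given $\alpha,\beta,\lambda$ and $K$, a randomized algorithm uses $N^2(D/(\alpha\beta))^{C_3}$ operations and returns a subset $\calT\subset\calX$ with the following properties.
\begin{enumerate}[(a)]
\item With probability at least $0.99$, $|\calT\setminus\calX_{\mathrm{in}}|+|\calX_{\mathrm{in}}\setminus\calT|\le\beta n_1$. In that event, the span $\hat L$ of the top $d$ eigenvectors of $\sum_{\bx\in\calT}\bx\bx^\top/\|\bx\|^2$ satisfies
\begin{equation}\label{eq:pca}
\frac1{n_1}\sum_{\bx\in\calX_{\mathrm{in}}}\frac{\dist^2(\bx,\hat L)}{\|\bx\|^2}\le\epsilon^2+\beta .
\end{equation}
\item Suppose that $\epsilon=0$, that $\beta=D^{-2}$, and that no proper subspace of $L_*$ contains more than half of the inliers. Then, with probability at least $0.9$, the span of $100D$ random points of $\calT$ is $L_*$.
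\end{enumerate}
\end{theorem}

For fixed $K$ and $\lambda$, the admissible noise level is a constant. It does not decrease with $D$ or with $\alpha$.

\subsection{Implications for the Generalized Haystack Model}

In this model~\cite{MZL19}, inliers are drawn from $\calN(\bm0,\bSigma^{(\mathrm{in})}/d)$ and outliers from $\calN(\bm0,\bSigma^{(\mathrm{out})}/D)$, where $\bSigma^{(\mathrm{in})}$ has image $L_*$ and $\bSigma^{(\mathrm{out})}$ is positive definite.

\begin{corollary}\label{cor:haystack}
Fix $0<\lambda<1$ and $C\ge1$, and let $D$ be sufficiently large. If $d\le(1-\lambda)D$, $\dssnr\ge D^{-C}$ and $n_1\ge D^{C'}$ for a suitable $C'=O(C)$, then $L_*$ can be recovered exactly in polynomial time with probability at least $0.9$. Neither the sample size nor the number of operations depends on the two covariances.
\end{corollary}

Indeed, $n_1/N\ge D^{-C-2}$, and almost surely every hyperplane contains fewer than $D$ outliers. Theorem~\ref{thm:out}(b) therefore applies with $D_0=D$. In comparison, the guarantee for TME followed by STE in~\cite{LZ24} is asymptotic in $N$ and requires $\dssnr$ to be close to one, with a margin that depends on both condition numbers.

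\section{Proofs of the Main Results}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:denoise}}

\textbf{Complexity:} The assumptions on $\delta$ give $q\le m^{0.05}$ and $\delta^{-10}\le m^q\le\delta^{-11}$. Hence $1/\zeta$, the number of updates, and the number of tests, which is at most $2m(2m+1)^{4q}$, are all $\delta^{-O(1)}$. So is $M$, because $\eta\ge m^{-0.3}$. A denoiser is determined by its sequence of tests and is evaluated by replaying the updates at one point. This gives the claims on $\calF$. Hoeffding's inequality bounds the number of Monte Carlo samples and gives the operation count. From now on we assume that the algorithm succeeds.

\textbf{Termination of boosting:} During training $\|\by\|\le3\sqrt m$, so $\|\Phi_f(\by)\|\le1$. An update uses a test whose true correlation is at least $\zeta/2$. Projection onto a ball containing $\bg'$ does not increase the distance to $\bg'$. Each update therefore lowers $\E\|\bg'-f(\by)\|^2$ by at least $\zeta^2/2-\zeta^2/4=\zeta^2/4$. This loss starts below $4m$, so the limit on updates is never reached. Since tests come in both signs, the returned $f$ satisfies
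\begin{equation}\label{eq:calibrated}
|\E\ip{\bg'-f(\by)}{\Phi_f(\by)}|\le\zeta\quad\text{for every test.}
\end{equation}

\textbf{Progress of peeling:} Sum \eqref{eq:calibrated} over the $m$ tests that pair a coordinate of $\bg'-f_r$ with the same coordinate of $f_r$. This shows that the mean of $a_r$ over $\calZ_r$ is at least $-3m^{3/2}\zeta\ge-1$. Moreover, $a_r\le\E\|\bg'\|^2/4\le m$. If $\phi$ is the fraction of $\calZ_r$ on which $a_r\ge-\eta m/4$, then
\[
-1\le\phi m-(1-\phi)\eta m/4 .
\]
As $\eta m\ge m^{0.7}$, this gives $\phi\ge\eta/8$. All of these points are assigned in round $r$. Consequently,
\begin{equation}\label{eq:peel}
|\calZ_{M+1}|\le\delta n/2\qquad\text{and}\qquad\sum_{r\le M}|\calZ_r|\le8n/\eta .
\end{equation}
Every point assigned in round $r$ has $a_r(\bz)\ge-\eta m/2$.

\textbf{The moment bound:} Fix $\bH$ and $r$. Let $f=f_r$ and $\by=\bz+\tau\bg'$ with $\bz$ uniform on $\calZ_r$, and define
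\[
p=\ip{f(\by)}{\bH\by}-\tau\tr\bH,\qquad
p_0=\ip{\bg'}{\bH\by}-\tau\tr\bH=\ip{\bg'}{\bH\bz}+\tau\big(\ip{\bg'}{\bH\bg'}-\tr\bH\big).
\]
For fixed $\bz$, and with $\bg$ in place of $\bg'$, the variable $p_0$ is a centered quadratic polynomial of variance at most $\|\bH\bz\|^2+2\|\bH\|_F^2\le3m$. By Gaussian hypercontractivity~\cite[Chapter~5]{Janson97}, the $L^{2q}$ norm of a quadratic polynomial is at most $2q-1$ times its $L^2$ norm. The event $\|\bg\|\le2\sqrt m$ has probability at least $1-e^{-m/2}\ge1/2$. Hence $\|p_0\|_{L^{2q}}\le(2q-1)\sqrt{6m}$.

Now view $p$ as a quadratic polynomial in the coordinates of $\by/(3\sqrt m)$ and $f(\by)/(3\sqrt m)$. The absolute values of its coefficients sum to at most $9m^3+m$. Similarly, $p_0-p=\ip{\bg'-f(\by)}{\bH\by}$ is a combination of coordinates of $\bg'-f(\by)$ times monomials of degree one, with absolute coefficient sum at most $3m^{5/2}$. It follows that $(p_0-p)p^{2q-1}$ is a linear combination of the variables $\ip{\bg'-f(\by)}{\Phi_f(\by)}$, with absolute coefficient sum at most $(10m^3)^{2q}=1/\zeta$. By \eqref{eq:calibrated} and H\"older's inequality,
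\[
\E p^{2q}=\E\big[p_0\,p^{2q-1}\big]-\E\big[(p_0-p)p^{2q-1}\big]
\le\|p_0\|_{L^{2q}}\|p\|_{L^{2q}}^{2q-1}+1 .
\]
Therefore $\|p\|_{L^{2q}}\le\|p_0\|_{L^{2q}}+1\le5q\sqrt m$.

\textbf{Conclusion of the proof:} By the inequalities of Jensen and Markov, the fraction of $\bz\in\calZ_r$ with $|\E[p\mid\bz]|>\eta\tau m/2$ is at most
\[
\Big(\frac{10q}{\eta\tau\sqrt m}\Big)^{2q}\le(10m^{-0.15})^{2q}\le m^{-q/5}\le\delta^2 .
\]
By \eqref{eq:peel}, these points number at most $8\delta^2n/\eta\le\delta n/2$ over all rounds. We exclude them and $\calZ_{M+1}$. Every other point satisfies \eqref{eq:A} and \eqref{eq:B} with $\bg'$ in place of $\bg$ and $\eta/2$ in place of $\eta$. By the Cauchy--Schwarz inequality, replacing $\bg'$ by $\bg$ changes each expectation by at most $m^{O(1)}e^{-m/4}\le1$. The remaining slack is at least $\eta\tau m/2\ge m^{0.7}/2$, which absorbs this change.\qed

\subsection{Proof of Theorem~\ref{thm:out}}

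We first show that the Jacobian of the smoothed denoiser at a single inlier approximates the whole inlier subspace. We then alternate TME with a random filter, and reduce the theorem to a statement about one filtering step.

\subsubsection{Notation and Definitions}

Given a list of at most $n_1/\alpha$ points in $\R^m$, replace the points outside $\Ball_m$ by zero and run the denoising algorithm with
\begin{equation}\label{eq:params}
\eta=m^{-0.1},\qquad\tau=m^{-0.2},\qquad\delta=\alpha/m .
\end{equation}
For a point $\bz$ with assigned denoiser $f$, let
\[
\bJ(\bz)=\E\big[f(\bz+\tau\bg)\bg^\top\big].
\]
This is $\tau$ times the Jacobian of the smoothed map $\E f(\cdot+\tau\bg)$ at $\bz$. We compute Monte Carlo estimates with $\|\hat\bJ(\bz)-\bJ(\bz)\|_F\le1$. We call this the \emph{Jacobian procedure}. It succeeds, meaning that all of its estimates are accurate, with probability at least $1-2\delta$.

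A matrix $\bA\in\R^{m\times d}$ is \emph{admissible} if $\|\bA\|_F\le\sqrt m$ and, in model (R) only, $\sigma_d(\bA)\ge m^{-0.01}$. We set
\[
\bH_{\bA}=\tau^2(\bA\bA^\top+\tau^2\bI)^{-1}\ \text{ in model (G)},\qquad
\bH_{\bA}=\bI-\bP_{\im(\bA)}\ \text{ in model (R)}.
\]
In both models,
\begin{equation}\label{eq:H}
\bm0\preceq\bH_{\bA}\preceq\bI,\qquad\rank(\bI-\bH_{\bA})\le d,\qquad\|\bH_{\bA}\bA\|\le\tau/2 .
\end{equation}

Let $E(\hat\bJ)$ be the span of the top $d$ left singular vectors of $\bI-\hat\bJ$, and let $\bQ$ project onto its orthogonal complement. The Eckart--Young theorem and the rank bound in \eqref{eq:H} give $\|\bQ(\bI-\hat\bJ)\|_F\le\|\hat\bJ-\bH_{\bA}\|_F$. Hence
\begin{equation}\label{eq:round}
\|\bQ(\bI-\bH_{\bA})\|_F\le2\|\hat\bJ-\bH_{\bA}\|_F .
\end{equation}

\subsubsection{Auxiliary Propositions}

The next proposition is uniform in $\bA$ and in the list. Both may therefore depend on the inliers.

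\begin{proposition}\label{prop:jac}
There is an absolute constant $C_4$ such that the following holds for all sufficiently large $m$. Let $d\le m$, $K\le m^{1/500}$, $\alpha\ge\exp(-m^{0.04})$ and $n_1\ge(m/\alpha)^{C_4}$. With probability at least $1-e^{-m}$, the sample $X_1,\dots,X_{n_1}$ has the following property. For every admissible $\bA$ and every successful run of the Jacobian procedure on any list,
\begin{equation}\label{eq:jac}
\|\hat\bJ(\bA X_i)-\bH_{\bA}\|_F\le m^{0.46}
\end{equation}
holds for all but $n_1m^{-1/500}$ of the indices $i$ such that $\bA X_i$ belongs to the list and to $\Ball_m$.
\end{proposition}

\begin{proof}
Fix an admissible $\bA$ and denoisers $f_1,\dots,f_M\in\calF$, and put $f_0=0$ and $\bH=\bH_{\bA}$. For $\bx\in\R^d$, write $\by=\bA\bx+\tau\bg$ and $\bw=\bH\by/\tau$, and define
\[
\Psi(\bx)=\max_{0\le r\le M}\E_{\bg}\ip{f_r(\by)}{\bg-\bw}+\big|\E_{\bg}\|\bw\|^2-\tr\bH\big|\ \ge0 .
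\]

\textbf{First step: $\Psi$ controls the error.} Suppose that $\bz=\bA\bx$ satisfies \eqref{eq:A} and \eqref{eq:B} with one of these denoisers $f$. The second inequality reads $\E\ip{f}{\bw}\ge\tr\bH-\eta m$. Applying \eqref{eq:A} and then this bound gives
\[
\E\|f-\bw\|^2\le\E\ip{f}{\bg-\bw}+\big(\E\|\bw\|^2-\E\ip{f}{\bw}\big)+\eta m\le\Psi(\bx)+2\eta m .
\]
We have $\E[\bw\bg^\top]=\bH$, and the coordinates of $\bg$ are orthonormal in $L^2$. Bessel's inequality yields
\begin{equation}\label{eq:bessel}
\|\bJ(\bz)-\bH\|_F^2\le\Psi(\bx)+2m^{0.9}.
\end{equation}

\textbf{Second step: the mean of $\Psi$.} Take $\bx=X$ with the law of $X_1$, and put $\bxi=\bg-\bw$. We claim that $\bxi$ is a centered Gaussian vector with covariance at most $\bI$, that $I(\bxi;\by)\le m^{0.812}$, and that the second term of $\Psi$ has mean at most $\sqrt m$.

In model (G), $\bw=\E[\bg\mid\by]$ has covariance $\bH$, and $\bxi$ has covariance $\bI-\bH$ and is independent of $\by$. The variable $\E_{\bg}\|\bw\|^2=\|\bH\bA X\|^2/\tau^2+\tr\bH^2$ has mean $\tr\bH$. By \eqref{eq:H}, its variance is at most $m$.

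In model (R), $\bw=\bH\bg$, so the second term of $\Psi$ vanishes and $\bxi=\bP_{\im(\bA)}\bg$. The component of $\by$ orthogonal to $\im(\bA)$ is independent of $(X,\bxi)$. With $\bA^+$ denoting the pseudoinverse,
\[
I(\bxi;\by)=h(X+\tau\bA^+\bxi)-h(X)\le Km^{-0.19}d\le m^{0.812}.
\]
Here we used that $\tau\bA^+\bxi$ is Gaussian with covariance at most $(m^{-0.19})^2\bI$, that adding independent noise does not decrease entropy, and the last condition of Definition~\ref{def:regular}. This proves the claim.

Let $r(X)$ be the maximizing index in $\Psi(X)$, and let $F=f_{r(X)}(\by)$. Since $r(X)$ takes at most $M+1$ values,
\[
I(\bxi;F)\le I(\bxi;\by)+\log(M+1)\le2m^{0.812}.
\]
If $F$ and $\bxi$ were independent, $\|F\|\le2\sqrt m$ would give $\log\E e^{s\ip{F}{\bxi}}\le2s^2m$. The Donsker--Varadhan inequality thus gives $s\,\E\ip{F}{\bxi}\le I(\bxi;F)+2s^2m$ for all $s>0$. Optimizing over $s$, we obtain $\E\ip{F}{\bxi}\le\sqrt{8mI(\bxi;F)}\le4m^{0.906}$. Hence $\E\Psi(X)\le4m^{0.906}+\sqrt m$.

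\textbf{Third step: uniformity.} Let $\bar\Psi(\bx)=\min(\Psi(\bx),m)$ if $\|\bx\|\le m$, and $\bar\Psi(\bx)=m$ otherwise. Since $\Prob(\|X\|>m)\le K^2/m$, we have $\E\bar\Psi(X)\le\E\Psi(X)+K^2$.

For every denoiser $f$, the maps $\bz\mapsto\E f(\bz+\tau\bg)$ and $\bz\mapsto\E[f(\bz+\tau\bg)\bg^\top]$ are bounded by $m^{O(1)}$ and are $m^{O(1)}$-Lipschitz. This follows by differentiating the Gaussian density, and requires no smoothness of $f$. The map $\bA\mapsto\bH_{\bA}$ is also $m^{O(1)}$-Lipschitz on admissible matrices. Thus $\bar\Psi(\bx)$ is $m^{O(1)}$-Lipschitz in $\bA$, uniformly in $\bx$ and in the denoisers. There is therefore a net of admissible matrices, of cardinality $\exp(O(m^2\log m))$, that approximates every $\bar\Psi$ uniformly within $1$.

For one matrix and one tuple of denoisers, the empirical mean of $\bar\Psi$ exceeds its expectation by $1$ with probability at most $\exp(-2n_1/m^2)$. We take a union bound over the net and over $\calF^M$. For large $C_4$, with probability at least $1-e^{-m}$,
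\[
\frac1{n_1}\sum_{i\le n_1}\bar\Psi(X_i)\le5m^{0.906}
\]
for all admissible $\bA$ and all tuples. By Markov's inequality, $\Psi(X_i)\le m^{0.91}$ for all but $5n_1m^{-0.004}$ indices. By Theorem~\ref{thm:denoise}, at most $\delta n_1/\alpha=n_1/m$ points of the list violate \eqref{eq:A} or \eqref{eq:B}. These exceptions number at most $n_1m^{-1/500}$ in total. For the other indices, \eqref{eq:bessel} bounds the left side of \eqref{eq:jac} by $\sqrt3\,m^{0.455}+1\le m^{0.46}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
Run the Jacobian procedure on $D^{-0.005}\calX$ with $m=D$, and output $E(\hat\bJ(\bz))$ for $\lceil10/\alpha\rceil$ independent uniform points $\bz$ of the list. The matrix $\bA=D^{-0.005}\bU$ is admissible, $\bI-\bH_{\bA}=\bP_{L_*}$, and $\Prob(\bA X_1\notin\Ball_D)\le D^{-0.006}$. By Markov's inequality and Proposition~\ref{prop:jac}, with probability $1-o(1)$ at least half of the inliers satisfy \eqref{eq:jac}. One of them is drawn with probability at least $1-e^{-5}$. For that point, \eqref{eq:round} gives $\sum_i\sin^2\theta_i=\|\bQ\bP_{L_*}\|_F^2\le4D^{0.92}$.
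\end{proof}

\begin{lemma}\label{lem:norms}
Let $n_1\ge D^5$. With probability $1-o(1)$ as $D\to\infty$, the following holds for all $\omega\in[\max(K,2),D]$ and all nonzero matrices $\bM$ with $d$ columns. All but $6n_1/\omega$ of the indices $i$ satisfy
\[
\omega^{-2}\|\bM\|_F<\|\bM X_i\|<\omega^2\|\bM\|_F .
\]
\end{lemma}

\begin{proof}
Normalize $\|\bM\|_F=1$, so that $\|\bM X\|^2=\sum_jc_j\ip{\bv_j}{X}^2$ with unit vectors $\bv_j$ and weights $c_j\ge0$ summing to one. By Markov's inequality, the upper bound fails with probability at most $K^2/\omega^4\le1/\omega$. If the lower bound fails, the indices $j$ with $|\ip{\bv_j}{X}|\le2\omega^{-2}$ have total weight at least $3/4$. Their expected weight is at most $2K\omega^{-2}$, so this has probability at most $3/\omega$.

The sets $\{\|\bM\bx\|\le t\}$ form a class of VC dimension $O(d^2)$, and so do the sets $\{\|\bM\bx\|\ge t\}$. By uniform convergence, with probability $1-o(1)$ all of their empirical frequencies are within $1/D\le1/\omega$ of their probabilities.
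\end{proof}

\subsubsection{Reduction of the Theorem}
\label{sec:reduction}

Put $\alpha=D_0^{-C}$. We condition on three properties of the inliers: any $d$ of them are linearly independent, Lemma~\ref{lem:norms} holds, and Proposition~\ref{prop:jac} holds in dimension $2m$ for all $D_0\le m\le D$. For suitable $C'$ and $D_*$, these hold together with probability at least $0.99$. We may assume that the inlier model is known, since we can run the algorithm for both models and merge the lists.

\textbf{The random filter:} Suppose that $\bB$ normalizes $\calT\subset\calX$ in a subspace $V$ of dimension $m\ge D_0$. Identify $V$ isometrically with $\R^m$, and set
\[
\omega=m^{1/500},\qquad t=\lceil\lambda|\calT|/20\rceil .
\]
Rescale $\bB$ so that the $t$-th smallest value of $\|\bB\bx\|$ on $\calT$ is $\sqrt m$. Define $\tilde\bx\in\R^{2m}$ by $\tilde\bx=(\bm0,\bB\bx)$ in model (G) and $\tilde\bx=(\bx,\bB\bx)$ in model (R). Run the Jacobian procedure in dimension $2m$ on the points $\omega^{-4}\tilde\bx$, and write $\hat\bJ_{\bx}$ for the estimate that belongs to $\bx$. The filter performs one of four moves, chosen uniformly at random.
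\begin{enumerate}
\item Delete the $t$ points with the smallest $\|\bB\bx\|$.
\item Draw $\bx_0\in\calT$ uniformly, and keep only the points with $|\ip{\bu(\bx)}{\bu(\bx_0)}|\ge\omega/\sqrt m$.
\item Draw $\bx_0\in\calT$ uniformly, and delete the $t$ points with the largest $\dist(\tilde\bx,E(\hat\bJ_{\bx_0}))$.
\item Draw a standard Gaussian matrix $\bW$, and delete the $t$ points with the largest $\ip{\bW}{\hat\bJ_{\bx}}$.
\end{enumerate}
Let $\calT'$ be the result, and let $\kappa=500(C+1)+110/\lambda$. We will prove the following claim. If $V\supset L_*$ and $\calT$ contains at least $n_1/2$ inliers, then for some $\theta\le1-\lambda/20$,
\begin{equation}\label{eq:step}
\Prob\Big(|\calT'|\le\theta|\calT|\ \text{ and at most }13n_1/\omega\text{ inliers are removed}\Big)\ge\theta^\kappa .
\end{equation}
We first show that \eqref{eq:step} implies the theorem.

\textbf{Proof of part (a):} A \emph{trial} starts from $\calT=\calX$ and runs for at most $k_*=1+\lceil(20/\lambda)\log(2/\alpha)\rceil$ rounds. In each round it computes the decomposition \eqref{eq:decomp} and replaces $\calT$ by a piece $\calT_j$, chosen with probability $|\calT_j|/|\calT|$. If $\dim V_j<D_0$, it outputs $V_j$ and stops. Otherwise it applies the random filter. A trial that empties $\calT$ or exhausts its rounds outputs nothing.

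Suppose that $\calT$ contains at least $n_1/2$ inliers. A piece with $V_j\not\supset L_*$ contains fewer than $d$ inliers. All such pieces together contain at most $d(1+D\log N)\le n_1/D$ inliers. Hence some $V_j$ contains $L_*$, and the first such piece contains all but $n_1/D$ of the inliers of $\calT$.

Call a trial \emph{on track} if it has always chosen that piece and every filter has had the outcome in \eqref{eq:step}. Such a trial loses at most $14n_1D_0^{-1/500}$ inliers per round. Since $k_*=O(C\lambda^{-1}\log D_0)$, it always retains at least $n_1/2$ inliers. After $k_*$ filters it would have $|\calT|\le e^{-\lambda k_*/20}N<n_1/2$, which is impossible. A trial that stays on track therefore outputs a subspace that contains $L_*$.

Each step stays on track with probability at least $\theta^\kappa$, where $\theta$ bounds the factor by which that step then multiplies $|\calT|$. For a filter this is \eqref{eq:step}, and for the choice of a piece it holds with $\theta=|\calT_j|/|\calT|$. By backward induction, an on-track trial with current set $\calT$ stays on track with probability at least $(n_1/(2|\calT|))^\kappa$. Indeed, this quantity is at most one at termination, and
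\[
\theta^\kappa\Big(\frac{n_1}{2\theta|\calT|}\Big)^\kappa=\Big(\frac{n_1}{2|\calT|}\Big)^\kappa .
\]
One trial thus succeeds with probability at least $(\alpha/2)^\kappa$. We run $\lceil5(2/\alpha)^\kappa\rceil=D^{O(C^2+C/\lambda)}$ independent trials and list their outputs. Each costs $D^{O(C)}N^{O(1)}$ operations, and all of them fail with probability at most $e^{-5}$.

\textbf{Proof of part (b):} For each listed $V$, draw $d$ independent uniform points of $\calX\cap V$ and record their span if it has dimension $d$. Repeat this ten times. Return a recorded subspace that contains the most data points.

If $V\supset L_*$, a draw includes an outlier with probability at most $1/4$, and repeats a point with probability at most $d^2/n_1\le1/4$. Otherwise it spans $L_*$. So $L_*$ is recorded with probability at least $1-2^{-10}$. Any other $d$-subspace contains fewer than $d+n_1/4<n_1$ data points, so $L_*$ is returned. The failure probabilities sum to less than $0.1$.

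\subsubsection{Proof of \eqref{eq:step}}

In the coordinates of $V$ we have $\bU\in\R^{m\times d}$. Put $b=\|\bB\bU\|_F$ and $\bS=(\bB\bU)^\top\bB\bU$. For the three deleting moves we take $\theta=1-\lambda/20$. Then $\theta^\kappa\le e^{-5.5}<1/200$, so a success probability of $1/200$ suffices. We distinguish three cases, according to the shape of the inliers after normalization.

\textbf{Case 1: the inliers are long, $b\ge\omega^2\sqrt m$.} By Lemma~\ref{lem:norms}, all but $6n_1/\omega$ inliers satisfy $\|\bB\bx\|>\sqrt m$. Move 1 keeps these inliers, and it is chosen with probability $1/4$.

\textbf{Case 2: the inliers have a few dominant directions, $b<\omega^2\sqrt m$ and $\|\bS\|_F\ge\omega^{13}\sqrt m$.} We use move 2 with $\theta=1/\omega$. By \eqref{eq:tme} and Markov's inequality, this move always keeps at most a fraction $3/(2\omega^2)\le\theta$ of $\calT$.

By Lemma~\ref{lem:norms}, at least $n_1/2-12n_1/\omega\ge n_1/4$ inliers $\bx_0=\bU X_0$ of $\calT$ satisfy
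\[
\|\bS X_0\|>\omega^{-2}\|\bS\|_F\qquad\text{and}\qquad\|\bB\bx_0\|<\omega^2b .
\]
Fix such a point. We apply the lemma again, to the row vector $(\bS X_0)^\top$ and to $\bB\bU$. All but $12n_1/\omega$ inliers $\bx=\bU X_i$ then satisfy
\[
|\ip{\bu(\bx)}{\bu(\bx_0)}|=\frac{|\ip{\bS X_0}{X_i}|}{\|\bB\bx\|\,\|\bB\bx_0\|}
>\frac{\omega^{-4}\|\bS\|_F}{\omega^4b^2}>\frac{\omega}{\sqrt m},
\]
and are kept. The filter chooses move 2 and such an $\bx_0$ with probability at least $\alpha/16\ge D_0^{-C-1}\ge\theta^\kappa$.

\textbf{Case 3: the inliers are spread out, $b<\omega^2\sqrt m$ and $\|\bS\|_F<\omega^{13}\sqrt m$.} For an inlier $\bx=\bU X_i$ we have $\tilde\bx=\tilde\bA X_i$. Here $\tilde\bA\in\R^{2m\times d}$ has lower block $\bB\bU$, and its upper block is $\bm0$ in model (G) and $\bU$ in model (R). Thus
\begin{equation}\label{eq:Atilde}
\|\tilde\bA\|_F\le\omega^2\sqrt{2m},\qquad
\|\tilde\bA\tilde\bA^\top\|_F\le\sqrt d+\|\bS\|_F\le2\omega^{13}\sqrt m ,
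\end{equation}
and $\sigma_d(\tilde\bA)\ge1$ in model (R). It follows that $\bA=\omega^{-4}\tilde\bA$ is admissible in dimension $2m$. By Lemma~\ref{lem:norms}, all but $6n_1/\omega$ of the points $\bA X_i$ lie in $\Ball_{2m}$.

We condition on a successful run of the Jacobian procedure, which has probability at least $1/2$. Set $\bH=\bH_{\bA}$ and $R=\omega^{-18}\sqrt m$, and note that $R/\omega=m^{0.462}\ge(2m)^{0.46}$. Proposition~\ref{prop:jac} gives
\begin{equation}\label{eq:close}
\|\hat\bJ_{\bx}-\bH\|_F\le R/\omega\quad\text{for all but }7n_1/\omega\text{ of the inliers in }\calT .
\end{equation}
We will also use $t\le\lambda|\calT|/10$, which holds because $|\calT|\ge n_1/2$ is large.

\emph{Case 3(a): at least half of $\calT$ satisfies $\|\hat\bJ_{\bx}-\bH\|_F\le R$.} With probability at least $1/8$, the filter chooses move 3 and one of these points as $\bx_0$. This point need not be an inlier. Let $E=E(\hat\bJ_{\bx_0})$ and $\bQ=\bP_{E^\perp}$. By \eqref{eq:H}, \eqref{eq:round} and \eqref{eq:Atilde},
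\[
\|\bQ(\bI-\bH)\tilde\bA\|_F^2
=\ip{(\bI-\bH)\bQ(\bI-\bH)}{\tilde\bA\tilde\bA^\top}
\le2R\cdot2\omega^{13}\sqrt m=4\omega^{-5}m .
\]
Here $\tau=(2m)^{-0.2}\le\omega^{-100}$, so \eqref{eq:H} also gives $\|\bH\tilde\bA\|_F\le\omega^{-96}\sqrt m$. Together these imply $\|\bQ\tilde\bA\|_F^2\le9\omega^{-5}m$. By Lemma~\ref{lem:norms}, all but $6n_1/\omega$ inliers satisfy
\[
\dist^2(\tilde\bx,E)\le9m/\omega<\lambda m/4 .
\]

It remains to check that move 3 deletes only points with $\dist^2(\tilde\bx,E)\ge\lambda m/4$. Let $E_2$ be the projection of $E$ onto the last $m$ coordinates. Then $\dim E_2\le d\le(1-\lambda)m$ and $\dist(\tilde\bx,E)\ge\dist(\bB\bx,E_2)$. By \eqref{eq:tme}, the mean of $\dist^2(\bu(\bx),E_2)$ over $\calT$ is at least $\lambda/2$. This quantity is at most one, so it is at least $\lambda/4$ for at least $\lambda|\calT|/4$ points. Fewer than $t$ points have $\|\bB\bx\|<\sqrt m$. Hence at least $\lambda|\calT|/4-t\ge t$ points have $\dist^2(\tilde\bx,E)\ge\lambda m/4$, as required.

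\emph{Case 3(b): at least half of $\calT$ satisfies $\|\hat\bJ_{\bx}-\bH\|_F>R$.} Move 4 ranks the points by $s(\bx)=\ip{\bW}{\hat\bJ_{\bx}-\bH}$, up to a common shift. Each $s(\bx)$ is a centered Gaussian with standard deviation $\|\hat\bJ_{\bx}-\bH\|_F$. A standard Gaussian exceeds $1/2$ with probability greater than $0.3$, so the expected fraction of $\calT$ with $s(\bx)\ge R/2$ is at least $0.15$. With probability at least $1/18$, this fraction is therefore at least $1/10$. In that event, every deleted point has $s(\bx)\ge R/2$.

An inlier that satisfies the bound in \eqref{eq:close} has $s(\bx)\ge R/2$ with probability at most $4/\omega^2$. By Markov's inequality, more than $n_1/\omega$ such inliers do so with probability at most $4/\omega$. Thus, with probability at least $\frac14(\frac1{18}-\frac4\omega)\ge1/80$, the filter chooses move 4 and removes at most $8n_1/\omega$ inliers.

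In both subcases the conditional probability is at least $1/80$, so the unconditional probability is at least $1/160$. This proves \eqref{eq:step} and the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:in}}

Define the \emph{gain} of a denoiser $f$ on $\R^D$ at a point $\bz$ and scale $\tau$ by
\[
\Gamma(f,\bz,\tau)=D-\E\|\bg-f(\bz+\tau\bg)\|^2=2\E\ip{f(\bz+\tau\bg)}{\bg}-\E\|f(\bz+\tau\bg)\|^2 .
\]
We will show that almost all inliers have a large gain at many scales. The next lemma shows that this can happen only on a set of small volume. Let $\tau_j=2^{-j/2}$.

\begin{lemma}\label{lem:volume}
For denoisers $f^{(0)},\dots,f^{(k-1)}$, let
\[
\Omega=\{\bz\in\Ball_D:\ \Gamma(f^{(j)},\bz,\tau_j)\ge\lambda D/2\ \text{ for all }0\le j<k\}.
\]
Then $\vol(\Omega)\le(3e^{-\lambda k/8})^D\vol(\Ball_D)$.
\end{lemma}

\begin{proof}
Assume that $\vol(\Omega)>0$. Let $Z$ be uniform on $\Omega$, let $Y_s=Z+\sqrt s\,\bg$, and let $\calI(s)$ be the trace of the Fisher information matrix of $Y_s$. We use three standard facts~\cite{CT06,GSV05}: $\calI$ is nonincreasing, $\frac{d}{ds}h(Y_s)=\calI(s)/2$, and $s\,\calI(s)=\E\|\E[\bg\mid Y_s]\|^2$.

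The conditional mean is the best predictor of $\bg$, so
\[
\tau_j^2\,\calI(\tau_j^2)\ge\E\,\Gamma(f^{(j)},Z,\tau_j)\ge\lambda D/2 .
\]
Integrating over $[\tau_j^2/2,\tau_j^2]$ gives $h(Y_{\tau_j^2})-h(Y_{\tau_{j+1}^2})\ge\lambda D/8$. Since $\E\|Y_1\|^2\le2D$,
\[
\log\vol(\Omega)=h(Z)\le h(Y_{\tau_k^2})\le h(Y_1)-\frac{\lambda kD}8\le\frac D2\log(4\pi e)-\frac{\lambda kD}8 .
\]
Finally, $\Ball_D$ contains the cube $[-1,1]^D$, and $\sqrt{\pi e}<3$.
\end{proof}

\textbf{The algorithm:} Set
\[
\eta=\lambda/24,\qquad\delta=\alpha\beta/D,\qquad k=\lceil(8/\lambda)\log(30K)\rceil .
\]
Replace each $\bx$ by $\bz=\varrho\,\bx/\|\bx\|$, where the radii $\varrho$ are independent and distributed as the norm of a uniform point of $\Ball_D$. For $j=0,\dots,k-1$, run the denoising algorithm at scale $\tau_j$, and estimate the gain of each point under its assigned denoiser within $\lambda D/8$. Let $\calT$ consist of the points whose $k$ estimates are all at least $5\lambda D/8$.

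For $j<k$ we have $\tau_j\ge(30K)^{-3/\lambda}\ge30^{-3/\lambda}D^{-1/4}$. Hence $\eta\tau_j\ge D^{-0.3}$ and $\epsilon\le\eta\tau_j/2$. Also $\exp(-D^{0.05})\le\delta\le1/D$, so Theorem~\ref{thm:denoise} applies and gives the operation count. Since $k=O(\log D)$, all runs succeed and all gain estimates are accurate with probability $1-o(1)$. We work on this event.

\textbf{Few inliers are rejected:} Let $\bH=\bP_{L_*^\perp}$, and consider an inlier that satisfies \eqref{eq:A} and \eqref{eq:B} at scale $\tau=\tau_j$. As $\|\bH\bz\|\le\epsilon\sqrt D$, we have $|\E\ip{f}{\bH\bz}|\le2\epsilon D\le\eta\tau D$. Then \eqref{eq:B} gives $\E\ip{f}{\bH\bg}\ge D-d-2\eta D$, and therefore
\[
\E\|f\|^2\ge2\E\ip{f}{\bH\bg}-\E\|\bH\bg\|^2\ge D-d-4\eta D .
\]
By \eqref{eq:A}, the gain is at least $\E\|f\|^2-2\eta D\ge\lambda D-6\eta D=3\lambda D/4$. Thus at most $k\delta N$ inliers are rejected.

\textbf{Few outliers are accepted:} First fix all $kM$ denoisers, independently of the data. There are $M^k\le e^D$ ways to select one denoiser per scale. Let $\Omega^*$ be the union of the corresponding sets in Lemma~\ref{lem:volume}. The density of a rescaled outlier is at most $K^D$ times the uniform density on $\Ball_D$. The outlier therefore lies in $\Omega^*$ with probability at most
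\[
e^DK^D(10K)^{-D}\le e^{-D}.
\]
By independence, at least $\delta N$ outliers lie in $\Omega^*$ with probability at most $(e^{1-D}/\delta)^{\delta N}\le e^{-\delta N}$.

The number of possible tuples of denoisers is at most $|\calF|^{kM}\le\exp(D^2\delta^{-C_1})$. If $N\ge\delta^{-C_1-4}$, a union bound shows that, with probability $1-o(1)$, no tuple has $\delta N$ outliers in its set $\Omega^*$. This covers the tuple computed by the algorithm, however the inliers were chosen. Every accepted point lies in the set $\Omega^*$ of that tuple.

\textbf{Conclusion of the proof:} At most $(k+1)\delta N\le\alpha\beta N\le\beta n_1$ points are misclassified. The subspace $\hat L$ minimizes $\sum_{\bx\in\calT}\dist^2(\bx,L)/\|\bx\|^2$ over $d$-subspaces $L$. Comparison with $L_*$ bounds this minimum by $\epsilon^2n_1+|\calT\setminus\calX_{\mathrm{in}}|$. Each rejected inlier contributes at most one to the sum in \eqref{eq:pca}. This proves part (a).

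For part (b), the fraction of outliers in $\calT$ is at most $2\beta$. All $100D$ draws are thus inliers with probability at least $1-200/D$. Conditioned on this, they are independent and uniform on $\calT\cap\calX_{\mathrm{in}}$. Until they span $L_*$, each draw enlarges the span with probability at least $1/2-\beta\ge1/3$. The expected number of draws needed is at most $3d$, so $100D$ draws fail with probability at most $0.03$.\qed

\section{Conclusion}
\label{sec:conclusion}

For subspaces of linear codimension, RSR can be solved in polynomial time at every inverse-polynomial value of $\dssnr$. It is enough that the outliers are diffuse, or that the inliers are Gaussian or regular and the outliers are in general position.

The polynomials in our bounds have large degree, so the algorithms are not practical substitutes for TME or STE. It would be interesting to obtain the same guarantees from a simple iteration. We also do not know whether $K$ can be an arbitrary polynomial in $D$. Our moment bound needs the signal $\tau D$ to exceed the fluctuation $\sqrt D$, and so it gives nothing at scales $\tau\ll D^{-1/2}$. Finally, the exponent $O(C^2)$ in Theorem~\ref{thm:out} comes from guessing an inlier in move 2. Reducing it to $O(C)$ would give a polynomial in $D$ and $1/\alpha$ whose degree depends only on $\lambda$.

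\appendix
\section{Verification of the Examples}
\label{app:examples}

\textbf{Bounded Fisher information implies regularity:} Suppose that the second-moment matrix and the Fisher information matrix of $X$ are at most $K^2\bI$. The score of a marginal $\ip{\bv}{X}$ is a conditional expectation of the $\bv$-component of the score of $X$, so the marginal has Fisher information at most $K^2$. By the Cauchy--Schwarz inequality, its density $p$ satisfies $2\sup p\le\int|p'|\le K$. This gives the second condition of Definition~\ref{def:regular}. The trace of the Fisher information matrix of $X+t\bg$ is at most $d\min(K^2,t^{-2})$. De Bruijn's identity then gives
\[
\frac{d}{dt}h(X+t\bg)\le d\min(K^2t,t^{-1})\le Kd,
\]
which implies the third condition.

\textbf{Diffuse outliers:} The direction of a centered elliptical vector with shape matrix $\bSigma$ has density $(\det\bSigma)^{-1/2}(\bu^\top\bSigma^{-1}\bu)^{-D/2}$, which is at most $\kappa_{\mathrm{out}}^{D/2}$. Next, let $\|\bm a\|\le1$ and $\rho\le1$. Since $\|\bx-\bm a\|^2/\rho^2\ge\|\bx\|^2/2-1$, the density of $\calN(\bm a,\rho^2\bI/D)$ is at most $(\sqrt{2e}/\rho)^D$ times that of $\calN(\bm0,2\bI/D)$. The latter distribution has a uniform direction, and $\sqrt{2e}<3$.

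\end{document}
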